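\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}{Invariant}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}
\newcommand{\E}{\mathbb{E}}

\title{Parallel Batch-Dynamic Graph Connectivity in Logarithmic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acar, Anderson, Blelloch and Dhulipala showed how to maintain the connected components of an $n$-vertex graph under batches of updates with $O(\lg n\lg(2+n/\Delta))$ expected amortized work per edge, where $\Delta$ is the average size of a deletion batch. Their deletions have $O(\lg^3 n)$ depth, and they asked whether $O(\lg^2 n)$ is possible at the same work. We achieve $O(\lg n)$ depth with high probability, for every batch, with the same work bound and in the same model. Answers are always correct. This depth matches the best bound known for static connectivity.
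\end{abstract}

\section{Introduction}

In the \defn{batch-dynamic connectivity problem}, an undirected graph on $n$ fixed vertices receives batches of edge insertions, batches of edge deletions, and batches of queries asking whether two vertices are connected. The goal is to process each batch with little work per operation and with low depth.

Acar, Anderson, Blelloch and Dhulipala~\cite{AABD} solved this problem by parallelizing the algorithm of Holm, de Lichtenberg and Thorup (HDT)~\cite{HDT}. Their work per update is at most the $O(\lg^2 n)$ of HDT, and is smaller when batches are large. Insertions and queries have $O(\lg n)$ depth, but deletions have $O(\lg^3 n)$ depth. De Man et al.~\cite{DDKLSW} later reduced the space to linear, again with $O(\lg^3 n)$ depth. A sketch-based algorithm~\cite{Cupcake} has $O(\lg^2 n)$ depth, but it treats one update at a time, spends $O(\lg^4 n)$ work on it, and can err. Two questions remain:
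\begin{enumerate}
\item \emph{Can deletions run in $O(\lg^2 n)$ depth with no more work?} This was asked in~\cite{AABD}.
\item \emph{Can deletions be as shallow as insertions, queries and static connectivity?}
\end{enumerate}
We show that the answer to both is yes.

\begin{theorem}\label{thm:main}
There is a parallel batch-dynamic connectivity structure whose answers are always correct and which processes every batch of insertions, deletions or queries in $O(\lg n)$ depth w.h.p. Starting from the empty graph, it performs $O(\lg n\lg(2+n/\Delta))$ expected amortized work per inserted or deleted edge, where $\Delta$ is the average size of a deletion batch.\footnote{The bound in~\cite{AABD} is written with $\lg(1+n/\Delta)$. We use $2+n/\Delta$ so that the factor stays at least $1$ when $\Delta>n$. Initialization takes $O(n\lg n)$ work. W.h.p.\ means with probability $1-n^{-c}$ for any chosen constant $c$.} A batch of $k$ queries takes $O(k\lg(2+n/k))$ expected work.
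\end{theorem}

One deletion batch can turn the complete graph into any graph. So depth $o(\lg n)$ with polynomial work would, after input-independent preprocessing, solve static connectivity in sublogarithmic depth. No such algorithm is known. We do not improve the work bound of~\cite{AABD}; see Section~\ref{sec:discussion}.

\subsection{Technical Overview}

HDT arranges the edges in $\lg n$ levels. It searches for replacement edges from the lowest level upwards, and pays for each useless edge it examines by lowering that edge's level. The depth in~\cite{AABD} is a product of three logarithms: the number of levels, the number of search rounds in a level, and the height of the search trees. We have to remove two of them.

\myparagraph{Searching all levels at once}
A replacement found at a low level changes what may be lowered at every higher level, which is why levels are processed in order. We break this dependence by sampling. Each fragment of each level samples polylogarithmically many edges, and we commit to the components that the samples define. Edges that still join different components are \emph{evicted} and reinserted at the top level. They are so few that lowering the other edges pays for them. This gives $O(\lg n)$ depth, but $O(\lg^5 n)$ work per deletion (Section~\ref{sec:simple}).

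\myparagraph{Reducing the number of fragments}
To recover the work, we first run $O(\lg\lg n)$ rounds of Bor\r{u}vka's algorithm across all levels (Section~\ref{sec:improved}). A random fingerprint tells each group of fragments the lowest level at which an edge leaves it. HDT permits a search only from the small side of a cut, so a large group would normally have to wait for its neighbors. We let it search its \emph{complement} instead. Every group then either finds an edge or earns enough to pay for its search. After these rounds, the unfinished groups can afford the sampling step.

\myparagraph{Sublogarithmic rounds}
Each Bor\r{u}vka round must have depth $O(\lg n/\lg\lg n)$. The rounds only read the search trees. They find a vertex's fragment through shortcut pointers in a single forest. They read edges only from polylogarithmic prefixes of lists, and a treap on polylogarithmically many elements has height $O(\lg n/\lg\lg n)$ w.h.p.

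\section{Preliminaries}

Throughout, $n$ exceeds a suitable constant, and
\[
L=\lceil\lg n\rceil,\qquad \tau=\lg n/\lg\lg n,\qquad \psi(x)=x\lg(2+n/x),\qquad \psi(0)=0 .
\]
The graph is simple. We analyze a fixed sequence of batches. Since the answers depend only on the graph, an adversary gains nothing from seeing them.

\myparagraph{Model}
We use the work-depth model of~\cite{AABD}. Threads share a memory of $O(\lg n)$-bit words, have compare-and-swap, and can fork any number of children in one step. This model simulates an arbitrary-write CRCW PRAM with $P$ processors and time $t$ in $O(Pt)$ work and $O(t)$ depth.

\myparagraph{Parallel Primitives}
On inputs of size $N\le n^{O(1)}$, the following take $O(N)$ expected work and $O(\lg n)$ depth w.h.p.: semisorting~\cite{GSSB}, a batch of dictionary operations~\cite{GMV}, list ranking~\cite{CV}, all nearest larger values~\cite{BSV}, connected components~\cite{Gazit}, and minimum spanning forests (MSF)~\cite{CKT}. For small $N$, restarting a run that exceeds its depth bound gives high probability in $n$.

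We also use two deterministic CRCW algorithms of depth $O(\tau)$.
\begin{itemize}
\item Prefix sums of $N$ words take $O(N)$ work. Cole and Vishkin~\cite{CV} prove depth $O(\lg N/\lg\lg N)$ and linear work for $O(\lg N)$-bit numbers. For full words, use a binary tree if $N\le 2^\tau$. Otherwise, first sum blocks of $L$ words with binary trees, and then split the block sums into $O(\lg\lg n)$ short fields.
\item Sorting $N$ words takes $O(N\lg\lg n)$ work. Bhatt et al.~\cite{Bhatt} sort $N$ integers less than $m$ in $O(\lg N/\lg\lg N+\lg\lg m)$ time with $O(N\lg\lg m)$ work and $O(Nm^\varepsilon)$ space, for any fixed $\varepsilon>0$.
\end{itemize}

\myparagraph{Useful Lemma}
The derivative of $\psi$ is positive and decreasing. Together with Jensen's inequality, this gives the following.

\begin{lemma}\label{lem:psi}
The function $\psi$ is increasing, concave and subadditive, and $\psi(cx)\le c\psi(x)$ for $c\ge1$. If $z_1,\dots,z_r$ are nonnegative random variables with $\E\sum_j z_j\le Z$, then $\E\sum_j\psi(z_j)\le r\psi(Z/r)$.
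\end{lemma}

\subsection{Batch-Dynamic Trees}

A \defn{forest structure} stores a forest on the $n$ vertices in which some edges are \defn{flagged}. Each vertex also has an array of records called \defn{ends}, each with an integer value. We store the Euler tour of every tree in a treap~\cite{SA}. A second treap stores the tree's \defn{occupied list}: its vertices that have at least one end, in tour order. The ends of a tree are ordered by this list and then by array position. A tree is named by the first element of its tour.

\begin{lemma}\label{lem:forest}
A forest structure supports the following, each in $O(\lg n)$ depth w.h.p.
\begin{enumerate}[label=(\alph*),nosep]
\item A batch of $p$ links, cuts, flag changes, insertions or removals of ends, or \textsc{Find} operations takes $O(\psi(p))$ expected amortized work. \textsc{Find} returns the name of a vertex's tree, its numbers of vertices and ends, and the sum of the values of its ends.
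\item Listing all $q$ ends and flagged edges of $p$ given trees takes $O(\psi(p)+\psi(q))$ expected work.
\item Selecting the $j$-th end of a tree takes $O(\lg n)$ expected work.
\end{enumerate}
No result, and no tour order, depends on the treap priorities.
\end{lemma}

These bounds are essentially those of batch-parallel Euler tour trees~\cite{TDB,DD}. Appendix~\ref{app:trees} gives a proof in the form we need. Our algorithms make no decision that depends on a priority, so the stored sequences are always independent of the priorities.

\subsection{The Sequential (HDT) Algorithm}

Every edge has a \defn{level} in $\{1,\dots,L\}$. Let $G_i$ consist of the edges of level at most $i$. HDT maintains a spanning forest $F$, whose edges are the \defn{tree edges}, and the forests $F_i=F\cap G_i$.

\begin{invariant}\label{inv:size}
No component of $G_i$ has more than $2^i$ vertices.
\end{invariant}
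\begin{invariant}\label{inv:msf}
$F_i$ is a spanning forest of $G_i$ for every $i$. Equivalently, $F$ is an MSF when levels are used as weights.
\end{invariant}

New edges enter at level $L$. To \defn{push} an edge is to lower its level by one. When a tree of $F_i$ is cut, one side has at most $2^{i-1}$ vertices. If lower levels offer no replacement, the level-$i$ edges inside that side can be pushed, which pays for examining them.

By Invariant~\ref{inv:msf}, the level-$j$ tree edges form a forest on the components of $G_{j-1}$. We will use the following consequence:
\begin{equation}\label{eq:cycle}
\text{a cycle whose highest level is $j$ contains a non-tree edge of level $j$.}
\end{equation}

\section{A Parallel Algorithm}\label{sec:simple}

This section gives an algorithm with $O(\lg n)$ depth and $O(\lg^5 n)$ work per update. It maintains both HDT invariants. It has a slot for a preliminary search, which Section~\ref{sec:improved} fills.

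\myparagraph{Data Structures}
A dictionary holds the edges. Each $F_i$ is a forest structure in which the tree edges of level exactly $i$ are flagged. A non-tree edge $e$ of level $i$ has one end at each endpoint in $F_i$. The two ends have values $h(e)$ and $-h(e)$, where $h(e)$ is uniform in $\{1,\dots,n^{c}\}$ and $c$ is a large constant.

For a vertex set $X$, let $\sigma_i(X)$ be the sum of the values of the level-$i$ ends in $X$. If no level-$i$ non-tree edge leaves $X$, then $\sigma_i(X)=0$. Otherwise, for fixed $X$, $\sigma_i(X)=0$ with probability at most $n^{-c}$. Whenever $n^2$ updates have accumulated, we redraw $h$ and recompute all sums. This takes $O(n^2)$ work and $O(\lg n)$ depth w.h.p., and starts a new \defn{epoch}.

Correctness and depth will not depend on these fingerprints. For the work, we analyze the \defn{ideal execution} of an epoch, in which each test $\sigma_i(X)\ne0$ is replaced by the true answer to whether a level-$i$ non-tree edge leaves $X$. The sets tested in the ideal execution are independent of $h$, and there are $O(n^4)$ of them. So the real and ideal executions agree except with probability $O(n^{4-c})$. All costs and counts in an epoch are bounded by a polynomial in $n$ of fixed degree. For large $c$, expectations in the two executions therefore differ by $O(1)$ per epoch. We ignore this difference from now on.

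\subsection{Connectivity Queries and Insertions}

These are handled as in~\cite{AABD}. Queries are \textsc{Find} operations in $F_L$. To insert $k$ edges, give them level $L$, find the trees of their endpoints, and compute a spanning forest of the new edges with those trees contracted. Link the edges of that forest into $F_L$ and store the others as non-tree edges. Both operations take $O(\psi(k))$ expected work and $O(\lg n)$ depth w.h.p., and they preserve the invariants.

\subsection{Deleting Batches of Edges}

Let $U$ be a batch of $k$ deletions, and let $S=F\setminus U$. An \defn{$i$-cluster} is the vertex set of a tree of $F_i$ that contains an edge of $U$. Removing $U$ splits it into \defn{$i$-pieces}. We call the $L$-pieces simply \defn{pieces}.

Every $i$-piece contains an endpoint of a deleted tree edge of level at most $i$, so there are at most $2k$ of them. No edge of level at most $i$ leaves an $i$-cluster. For $j\le i$, every $j$-cluster lies in an $i$-cluster. In Algorithm~\ref{alg:delete}, a ``component'' is a union of $i$-pieces that is connected by the stated edges. Levels are the old ones until Step~\ref{st:push} changes them.

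\begin{algorithm}[t]
\caption{Deleting a batch $U$. Each step treats all levels $i$ in parallel.}\label{alg:delete}
\begin{enumerate}[leftmargin=*,itemsep=2pt]
\item\label{st:cut} Remove $U$ from all structures. For each endpoint of a deleted tree edge of level at most $i$, record its $i$-cluster and $i$-piece, by a \textsc{Find} before and after cutting.
\item\label{st:pre} \emph{Presearch.} Obtain sets $M$ and $Q^0$ of non-tree edges, with $|M|\le 2k$, in which each edge of level $j$ lies in a $j$-cluster. In this section both sets are empty.
\item\label{st:sample} \emph{Sample.} The \defn{$i$-parts} are the components formed by the edges of $M$ of level at most $i$. An $i$-part $P$ is \defn{open} if $\sigma_i(P)\ne0$. From each open $i$-part draw $s=160L^2$ level-$i$ ends, independently and uniformly. Let $R$ be the set of edges sampled at all levels.
\item\label{st:scan} \emph{Evict.} The \defn{$i$-blocks} are the components formed by the edges of $M\cup R$ of level at most $i$. A block is \defn{small} if it has at most $2^{i-1}$ vertices. List all level-$i$ ends in small $i$-blocks. Remove from the graph each listed edge that joins two different $i$-blocks; these edges are \defn{evicted}. Let $Q$ consist of the other listed edges and the unevicted edges of $Q^0$, and let $Q_i$ be its edges of level $i$.
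\item\label{st:push} \emph{Push.} The \defn{$i$-regions} are the components formed by $Q_i$ and the edges of $M\cup R$ of level less than $i$. A region is \defn{good} if it contains an edge of $Q_i$ and has at most $2^{i-1}$ vertices. In every good $i$-region, push all edges of $Q_i$ and all level-$i$ edges of $S$.
\item\label{st:link} \emph{Reconnect.} Compute an MSF of $K=M\cup R\cup Q$ under the new levels, with the pieces contracted. Its edges together with $S$ form the new $F$. Update every $F_i$.
\item\label{st:reinsert} Insert the evicted edges as new edges.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:delete} preserves both invariants, whatever $M$, $Q^0$ and $R$ are.
\end{lemma}
\begin{proof}
Step~\ref{st:reinsert} is an ordinary insertion, so consider the graph $H$ just before it. Let $H_j$ and $H'_j$ be the edges of $H$ whose old and new levels, respectively, are at most $j$. Thus $H'_{j-1}$ is $H_{j-1}$ together with the edges pushed from level $j$. Nothing is pushed from level $1$, because a good $1$-region would be a single vertex containing an edge.

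A $j$-cluster has at most $2^j$ vertices, so at most one of its blocks is not small. Hence \emph{every} level-$j$ edge between different $j$-blocks is listed and evicted. No edge of $S\cup M\cup R$ is evicted. Each remaining edge of level $j$ lies in a $j$-block or in an uncut tree of $F_j$. Therefore
\begin{equation}\label{eq:span}
(S\cup M\cup R)\cap H_j\ \text{ has the same components as }H_j,\ \text{ for every }j.
\end{equation}

\emph{Invariant~\ref{inv:size}.} By \eqref{eq:span}, no edge of $H_{j-1}$ leaves a $j$-region. Edges pushed from level $j$ lie inside good $j$-regions. So no edge of $H'_{j-1}$ leaves a $j$-region, and $H'_{j-1}$ agrees with $H_{j-1}$ outside the good $j$-regions. Every component of $H'_{j-1}$ thus lies in a good $j$-region or in an old component of $G_{j-1}$. Either way it has at most $2^{j-1}$ vertices.

\emph{Invariant~\ref{inv:msf}.} Every pushed edge is in $S\cup K$. With \eqref{eq:span}, this shows that $(S\cup K)\cap H'_j$ has the same components as $H'_j$. So an MSF of $S\cup K$ under the new levels is an MSF of $H$. It remains to show that some such MSF contains $S$, since Step~\ref{st:link} then computes one.

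Run Kruskal's algorithm, breaking ties in favor of $S$. Suppose it rejects an edge of $S$ of new level $j$. Then some cycle consists of edges of $H'_{j-1}$ and at least one edge of $S$ of new level $j$. Its edges have old level at most $j+1$, and those of old level $j+1$ belong to $S$. By \eqref{eq:cycle} there are none of the latter. So the cycle's edges of new level $j$ are unpushed level-$j$ edges of $S$.

It follows that no edge of the cycle leaves a $j$-region. The cycle cannot lie inside a good $j$-region, where all level-$j$ edges of $S$ were pushed. It therefore avoids the good $j$-regions, and its edges in $H'_{j-1}$ have old level less than $j$. This contradicts \eqref{eq:cycle}.
\end{proof}

\myparagraph{Cost Bounds}
For one batch, let $p_i$ be the number of edges pushed from level $i$. Let $x_i$ be the number evicted from level $i$, and let $q_i$ be the number of level-$i$ edges in $Q^0$. Let $o$ be the largest number of open parts at any one level. An edge listed in Step~\ref{st:scan} and not evicted is always pushed, because its region lies inside its small block.

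\begin{lemma}\label{lem:cost}
Apart from the presearch, Algorithm~\ref{alg:delete} has $O(\lg n)$ depth w.h.p.\ and expected work
\[
O\Big(L\psi(k)+\E\Big[oL^5+\sum_i\psi(p_i+x_i+q_i)\Big]\Big).
\]
\end{lemma}
\begin{proof}
At each level, the algorithm makes a constant number of calls to Lemma~\ref{lem:forest} and to the linear-work primitives. There is also one MSF computation and one insertion batch. This gives the depth.

Step~\ref{st:cut} costs $O(\psi(k))$ per level. So does locating the endpoints of $M$, and so does linking the at most $k$ new tree edges. There are $O(oL^3)$ samples. Each is drawn by a binary search among the pieces of its part followed by a selection, and is then located in at most $L$ forests. This costs $O(L^2)$ per sample.

All remaining work at level $i$ handles $O(k)$ pieces and $O(p_i+p_{i+1}+x_i+q_i)$ edges, where $p_{L+1}=0$. The MSF takes linear work, and Step~\ref{st:reinsert} takes $O(\psi(\sum_i x_i))=O(\sum_i\psi(x_i))$.
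\end{proof}

Next we show that evictions are rare compared with pushes. The blocks depend on the samples, so the proof takes a union bound over possible outcomes, one scale of part sizes at a time.

\begin{lemma}\label{lem:evict}
Condition on everything before Step~\ref{st:sample}. With probability $1-O(n^{-2})$, we have $x_i\le p_i/(3L)$ for all $i$.
\end{lemma}
\begin{proof}
Fix $i$. The \defn{volume} of an $i$-part is its number of level-$i$ ends. An open part has \defn{class} $j$ if its volume lies in $[2^j,2^{j+1})$. A level-$i$ edge between different parts joins two open parts. Its class is the smaller of their two classes.

Fix $j$. A \defn{pattern of order $N$} chooses $N$ open parts of class at least $j$ and partitions them into sets. All other open parts of class at least $j$ form one further set. There are at most $n^{2N}$ such patterns. Suppose $r$ edges of class $j$ join different sets of a given pattern. Each has an end in a part of volume less than $2^{j+1}$, and that part draws $s$ samples. So the probability that none of these edges is sampled is at most $\exp(-sr/2^{j+1})$. If $r>2^jN/(16L)$, this is at most $e^{-5NL}\le n^{-5N}$.

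Take a union bound over all patterns with $N\ge1$ and over the $O(L^2)$ pairs $(i,j)$. With probability $1-O(n^{-2})$, every pattern whose crossing class-$j$ edges are all unsampled has $r\le2^jN/(16L)$. For $N=0$ this holds trivially.

Now let $N_j$ be the number of open parts of class at least $j$ that lie in small blocks, and partition these parts by block. This is a pattern of order $N_j$. Two blocks that are not small lie in different clusters, so no level-$i$ edge joins them. The class-$j$ edges crossing this pattern are therefore exactly the evicted edges of class $j$, and none of them was sampled. Let $v$ be the total volume of the parts in small blocks. Then
\[
x_i\le\frac1{16L}\sum_j2^jN_j\le\frac{v}{8L}.
\]
Every edge with an end in a small block is evicted or pushed, so $v\le2(x_i+p_i)$. Hence $x_i\le p_i/(4L-1)\le p_i/(3L)$.
\end{proof}

Consider a whole sequence with $I$ inserted edges and $d\ge1$ deletion batches. Then $d\le d\Delta\le I$. By Lemma~\ref{lem:psi},
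\begin{equation}\label{eq:avg}
d\,\psi(I/d)=I\lg(2+nd/I)\le I\lg(2+n/\Delta).
\end{equation}

\begin{lemma}\label{lem:amortize}
The sum over all deletion batches of $L\psi(k)+\sum_i\psi(p_i+x_i)$ has expectation $O(IL\lg(2+n/\Delta))$.
\end{lemma}
\begin{proof}
Let $N_p$ and $N_x$ be the total numbers of pushes and evictions. An edge is pushed fewer than $L$ times after each insertion or reinsertion, so $N_p\le L(I+N_x)$. A batch evicts at most $n^2$ edges, so Lemma~\ref{lem:evict} gives $\E N_x\le\E N_p/(3L)+O(d)$. Hence $\E[N_p+N_x]=O(LI)$.

The $dL$ terms $\psi(p_i+x_i)$ therefore sum to $O(dL\,\psi(I/d))$ in expectation, by Lemma~\ref{lem:psi}. The terms $L\psi(k)$ sum to at most $dL\,\psi(I/d)$. Now apply \eqref{eq:avg}.
\end{proof}

With an empty presearch we have $o\le2k$, which gives $O(\lg n)$ depth and $O(\lg^5n)$ expected amortized work per update. Only the term $oL^5$ exceeds the bound of Theorem~\ref{thm:main}.

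\section{An Improved Algorithm}\label{sec:improved}

We now design a presearch that makes $o$ small. The set $M$ will hold replacement edges. The set $Q^0$ will hold edges that were examined in vain and are to be pushed. The presearch changes no forest and no level.

\subsection{The Presearch}

We maintain a partition of the pieces into \defn{groups}. Initially each piece is a group and $M=Q^0=\emptyset$. Each group $X$ stores the vector $(\sigma_1(X),\dots,\sigma_L(X))$, and is \defn{open} if this vector is nonzero. Put
\[
\beta_t=L(5/4)^t,\qquad b_t=\lceil\beta_t\rceil,\qquad T=\min\{t:\beta_t\ge L^5\},\qquad B=\sum_{t<T}b_t .
\]
Then $T=O(\lg\lg n)$ and $B=O(L^5)$. We run Algorithm~\ref{alg:round} for $t=0,\dots,T-1$. Initially no end is \defn{consumed}.

\begin{algorithm}[t]
\caption{Round $t$ of the presearch. Every open group $X$ does the following in parallel.}\label{alg:round}
\begin{enumerate}[leftmargin=*,itemsep=2pt]
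\item Let $i$ be the least level with $\sigma_i(X)\ne0$. Choose an $i$-cluster $C$ with $\sigma_i(X\cap C)\ne0$.
\item \emph{Inner search:} if $|X\cap C|\le2^{i-1}$, set $Z=X\cap C$ and examine $b_t$ unconsumed level-$i$ ends in $Z$.

\emph{Outer search:} otherwise, set $Z=C\setminus X$ and examine $b_t$ level-$i$ ends in $Z$, consumed or not.

In either case, if fewer than $b_t$ ends are available, examine them all.
\item If an examined edge leaves $Z$, the search is a \defn{hit}, and $X$ proposes one such edge. Otherwise it is a \defn{miss}, and the examined edges are added to $Q^0$. A miss of an inner search consumes the ends it examined.
\item Flip a fair coin. If $X$ has tails and proposed an edge to an open group that has heads, add the edge to $M$ and merge $X$ into that group.
\end{enumerate}
\end{algorithm}

Ends are consumed from the front of each $i$-piece, so one counter per $i$-piece records them. This counter never exceeds $B$.

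In the ideal execution, every search has the following properties.
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{s:small} $Z$ is a union of $i$-pieces, $|Z|\le2^{i-1}$, and no edge of level less than $i$ leaves $Z$. Indeed, $|C|\le 2^i$, and no such edge leaves $X$ or $C$.
\item\label{s:hit} The level-$i$ edges leaving $Z$ are exactly the level-$i$ edges in $C$ that leave $X$, and there is at least one. So a proposed edge has minimum level among all edges leaving $X$.
\item\label{s:miss} A miss examines exactly $b_t$ ends. Otherwise it would examine every available end, including the end of an edge leaving $Z$. In an inner search that end is available, because a consumed end belongs to an edge inside a group.
\end{enumerate}

\subsection{Cost Bounds}

Let $a_t$ be the number of open groups after $t$ rounds. The next three lemmas concern the ideal execution, conditioned on the state at the start of the batch. The first shows that the edges of $Q^0$ are paid for, although the searches ran concurrently at different levels.

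\begin{lemma}\label{lem:paid}
Every edge of $Q^0$ is evicted or pushed. Hence $q_i\le p_i+x_i$.
\end{lemma}
\begin{proof}
Let $e\in Q^0$ be an unevicted edge of level $i$ in the $i$-cluster $C$. We must show that its $i$-region has at most $2^{i-1}$ vertices. The region lies inside an $i$-block, so we may assume this block is not small. Then all edges of $Q_i$ in the block come from $Q^0$.

Let $\mathcal Z$ be the family of sets $Z$ of all misses at level $i$ in $C$. We claim that $\mathcal Z$ is laminar, meaning that any two of its sets are nested or disjoint. The groups of all rounds form a laminar family, so the claim holds for two inner searches. Two groups that each contain more than $2^{i-1}$ vertices of $C$ intersect, and are therefore nested. So the claim holds for two outer searches. Finally, suppose $X$ makes an inner search and $Y$ an outer search. Then $Y\not\subseteq X$, so $X$ is contained in $Y$ or disjoint from it. Accordingly, $X\cap C$ is disjoint from or contained in $C\setminus Y$.

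Each level-$i$ edge of $Q^0$ in $C$ lies inside a member of $\mathcal Z$. Let $Z$ be the maximal member that contains $e$. By laminarity, no level-$i$ edge of $Q^0$ leaves $Z$. By \ref{s:small}, no edge of lower level leaves it. So the region of $e$ is contained in $Z$, and is good.
\end{proof}

\begin{lemma}\label{lem:open}
$o\le2a_T$.
\end{lemma}
\begin{proof}
We claim that $S\cup M$ is contained in an MSF $F^*$ of $G\setminus U$. For $M=\emptyset$ this follows from \eqref{eq:cycle}. Add the edges of each round one at a time. Nothing is attached to a group with tails, so that group is still a tree of $S\cup M$ when its own edge is added. By \ref{s:hit}, the edge is a lightest one leaving this tree. The cut rule for minimum spanning forests preserves the claim.

The edges of $F^*\setminus(S\cup M)$ form a forest on the open groups, so there are at most $a_T$ of them. An open $i$-part is a tree of $(S\cup M)\cap G_i$ that is not a whole component of $G_i\setminus U$. It therefore contains an endpoint of one of these edges.
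\end{proof}

\begin{lemma}\label{lem:progress}
$\E\sum_{t=0}^{T}a_t\beta_t=O(kL+\E|Q^0|)$.
\end{lemma}
\begin{proof}
Let $f_t$ be the number of misses in round $t$. Each hit leads to a merge with probability $1/4$, so $\E a_{t+1}\le\frac34\E a_t+\frac14\E f_t$. Multiplying by $\beta_{t+1}=\frac54\beta_t$ gives
\[
\E[a_{t+1}\beta_{t+1}]\le\tfrac{15}{16}\E[a_t\beta_t]+\tfrac5{16}\E[f_t\beta_t].
\]
Sum over $t<T$ and use $a_0\beta_0\le2kL$. This yields
\[
\E\sum_{t\le T}a_t\beta_t\le32kL+5\,\E\sum_{t<T}f_t\beta_t .
\]

It remains to bound the last sum, using \ref{s:miss}. Inner misses consume distinct ends of edges of $Q^0$, so they contribute at most $2|Q^0|$. For outer misses, fix a level $i$ and an $i$-cluster $C$. At most one group per round makes an outer search there. If the last such miss is in round $t^*$, then together they contribute at most $\sum_{t\le t^*}\beta_t\le5b_{t^*}$. The last miss alone puts at least $b_{t^*}/2$ level-$i$ edges of $C$ into $Q^0$. These edge sets are disjoint for different pairs $(i,C)$. Thus $\sum_tf_t\beta_t\le12|Q^0|$.
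\end{proof}

To implement the rounds we need faster read access than Lemma~\ref{lem:forest} provides. Let $u$ be the number of links and cuts made in $F_L$ since the previous presearch, and let $\kappa=1+\lg(2+n/k)/\lg\lg n$.

\begin{lemma}\label{lem:fast}
After a preparation with $O(L\psi(k)+L\psi(u))$ expected work and $O(\lg n)$ depth w.h.p., each of the following takes $O(\tau)$ depth w.h.p.
\begin{enumerate}[label=(\alph*),nosep]
\item List $y$ consecutive ends among the first $B$ ends of an $i$-piece. The expected work is $O(y+\tau)$, and it is $O(y)$ if these are all the ends of the $i$-piece.
\item Find the piece containing a given vertex of an $L$-cluster. The expected work is $O(\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For each $i$-piece, split its occupied list after the first $B$ vertices. Do this by copying the search path, so that the original treap is unchanged. The expected cost is logarithmic in the length of the list, which sums to $O(\psi(k))$ per level.

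The result is a treap on at most $B$ elements that contains the first $B$ ends. The number of ancestors of an element is a sum of independent indicators on each of its two sides~\cite{SA}, each sum having mean $O(\lg B)=O(\lg\lg n)$. By the Chernoff bound, such a sum exceeds $\gamma\tau$ with probability at most
\[
\big(O(\lg\lg n)/(\gamma\tau)\big)^{\gamma\tau}\le n^{-\gamma/2}.
\]
So all these treaps have height $O(\tau)$ w.h.p. A parallel traversal, guided by subtree counts of ends, lists any range of ends within the stated bounds.

(b) Let $g=\lceil\frac12\lg\lg n\rceil$. Each node in the tour treaps of $F_L$ keeps a \defn{shortcut} to its $g$-th ancestor, or to the root if that is nearer. Shortcuts are repaired only during the preparation.

Call a tour element \defn{touched} if it is new, or if its predecessor or successor has changed, since the last repair. We log these $O(u)$ elements as the changes occur. An interval of a sequence is a subtree of its treap exactly when each of its outer neighbors has higher priority than all its elements. The parent of that subtree is the lower of those neighbors. So a node whose subtree contains no touched element has the same parent as at the last repair. Consequently, a stale shortcut belongs to a node at most $g$ steps below a node whose subtree contains a touched element. There are $O(\psi(u))$ nodes of the latter kind in expectation (Appendix~\ref{app:trees}). We recompute all shortcuts within $g$ steps below each of them, at a cost of $O(g2^g)=O(L)$ per node.

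Next let $z=n/k$. Working down from the roots of the pieces, label each root, and each node with at least $z$ descendants, with its piece and the current batch number. A node with at least $z$ descendants has the highest priority among $\lceil z/2\rceil$ consecutive elements that begin or end with it. This has probability $O(1/z)$, so we label $O(k)$ nodes in expectation.

To locate a vertex, follow shortcuts until a labeled node is reached. The treaps have height $O(\lg n)$ w.h.p., so this takes $O(\lg n/g)=O(\tau)$ steps. An unlabeled ancestor lies within distance $z$ in the tour, and an element at distance $j$ is an ancestor with probability $1/(j+1)$. So there are $O(\lg(2+z))$ unlabeled ancestors in expectation, and the expected number of steps is $O(\kappa)$.
\end{proof}

\begin{lemma}\label{lem:presearch}
The presearch has $O(\lg n)$ depth w.h.p.\ and expected work
\[
O\big(L\psi(k)+L\psi(u)+\E\,\psi(|Q^0|)\big).
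\]
\end{lemma}
\begin{proof}
Before the first round, run the preparation of Lemma~\ref{lem:fast}. Also compute the vector of each piece by summing $\sigma_i$ over its $i$-pieces; uncut trees of $F_i$ contribute zero. For each $i$-cluster, build an array of its $i$-pieces that have at least one end. These two steps take $O(kL)$ expected work and $O(\lg n)$ depth w.h.p. Each $i$-piece knows its piece, and each piece knows its group. We implement a round in $O(\tau)$ depth as follows.

\emph{Choosing $C$.} Each group has a search level $i$, obtained from its vector with $O(L)$ work when the group is formed. Using the records of Step~\ref{st:cut}, each of the at most $2k$ endpoints of deleted tree edges reports its group, together with its $i$-cluster and $i$-piece at that group's search level, if it has them. Sort these triples and remove duplicates. Prefix sums now give $|X\cap C|$ and $\sigma_i(X\cap C)$ for all relevant $X$ and $C$. They also distribute the budget of each inner search among its $i$-pieces.

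\emph{Listing ends.} Suppose an outer search is made by a group with $w$ $i$-pieces in $C$. It reads the first $b_t+w$ entries of the array of $C$ and discards the group's own entries. The rest contain $b_t$ ends, or all the ends in $Z$. The search takes whole $i$-pieces from these entries, except possibly for the last one used. The values $w$ sum to at most $2k$ over all groups, and so do the numbers of $i$-pieces used by inner searches. By Lemma~\ref{lem:fast}(a), listing costs $O(a_tb_t+k\tau)$.

\emph{Testing and merging.} Lemma~\ref{lem:fast}(b) finds the group of the other endpoint of each examined edge, at total cost $O(\kappa a_tb_t)$. Sort the merging groups by target, add their vectors using prefix sums, and relabel the pieces. This costs $O(a_tL+k\tau)$.

Since $b_t\ge L$, round $t$ costs $O(\kappa a_tb_t+k\tau)$. Since $T\tau=O(\lg n)$, the rounds have total depth $O(\lg n)$. By Lemma~\ref{lem:progress}, their expected work is $O(\kappa kL+\kappa\,\E|Q^0|)$. This also covers removing duplicates from $Q^0$ at the end.

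Clearly $\kappa kL=O(L\psi(k))$. For the other term, write $q=|Q^0|$ and suppose $q>0$. Then $q\le2kB$, so
\[
\lg(2+n/k)\le\lg(2+n/q)+\lg(2B)=\lg(2+n/q)+O(\lg\lg n).
\]
Hence $\kappa q=O(\psi(q))$.
\end{proof}

\subsection{The Work Bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Correctness follows from Lemma~\ref{lem:correct}, and the depth from Lemmas~\ref{lem:cost} and~\ref{lem:presearch}. Queries and insertions cost $O(\psi(k))$ per batch, which is $O(L)$ per edge. Redrawing $h$ costs $O(1)$ per update.

Consider a deletion batch. Lemmas~\ref{lem:open} and~\ref{lem:progress} give
\[
\E[oL^5]\le2\,\E[a_T\beta_T]=O(kL+\E|Q^0|).
\]
By Lemma~\ref{lem:paid} and subadditivity, $|Q^0|\le\psi(|Q^0|)\le\sum_i\psi(p_i+x_i)$. Lemmas~\ref{lem:cost} and~\ref{lem:presearch} therefore bound the expected work of the batch by
\[
O\Big(\E\Big[L\psi(u)+L\psi(k)+\sum_i\psi(p_i+x_i)\Big]\Big).
\]
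The last two terms sum to $O(IL\lg(2+n/\Delta))$ over all batches, by Lemma~\ref{lem:amortize}.

For the first term, note that a tree edge remains a tree edge until it is deleted. So each inserted edge is linked into $F_L$ at most once and cut at most once, and the values of $u$ sum to at most $2I$. By Lemma~\ref{lem:psi} and \eqref{eq:avg}, the terms $L\psi(u)$ also sum to $O(IL\lg(2+n/\Delta))$.
\end{proof}

\section{Related Work}

\myparagraph{Parallel Dynamic Algorithms}
The closest work is~\cite{AABD}. We take from it the batch use of the HDT invariants, the insertion and query procedures, geometrically growing searches, and the concavity argument that yields the dependence on $\Delta$. De Man et al.~\cite{DDKLSW} obtain $O(\lg^2n)$ work and $O(\lg^3n)$ depth in linear space. Tseng, Dhulipala and Shun~\cite{TDS} maintain an MSF with $O(\lg^6n)$ work per update and $O(\lg^3n\lg k)$ depth. Logarithmic depth was known for forests~\cite{TDB,DD}. For general graphs, logarithmic or constant depth was known for single updates with polynomial work~\cite{KPR,SS}.

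\myparagraph{Sequential Dynamic Connectivity}
Henzinger and King~\cite{HK} introduced sampling for replacement edges, and moved the edges of a sparse cut to a later level. Eviction is a form of their idea, applied to all levels at once. Thorup~\cite{Thorup} and Huang et al.~\cite{HHKPT} combine sampling with the HDT levels; the latter achieve $O(\lg n(\lg\lg n)^2)$ expected amortized time. Shortcuts that skip $\Theta(\lg\lg n)$ tree nodes were used by Wulff-Nilsen~\cite{WN}. Testing a cut with values that cancel on internal edges comes from graph sketching~\cite{AGM,KKM}.

\myparagraph{Parallel Connectivity}
Our coin flips are the standard random-mate contraction~\cite{Reif}. Shrinking a problem until a faster but wasteful algorithm becomes affordable is a classical PRAM strategy~\cite{CV}. Lemma~\ref{lem:evict} is in the spirit of the sampling lemma of Karger, Klein and Tarjan~\cite{KKT} and of the $k$-out sampling theorem of Holm et al.~\cite{HKTZZ}. It differs in bounding the crossing edges by the volume outside the large blocks, which is the quantity that pushes can pay for.

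\section{Discussion}\label{sec:discussion}

Batch deletions can be processed in the depth of static connectivity, with no increase over the work of~\cite{AABD}. The ideal statement would combine $O(\lg n)$ depth with $O(\lg(2+n/k))$ work per update, as is known for forests. We have not proved this. For single updates our work is $O(\lg^2n)$, while the sequential bound of~\cite{HHKPT} is within a factor $(\lg\lg n)^2$ of the $\Omega(\lg n)$ lower bound~\cite{PD}.

Two further limitations concern resources. The presearch relies on concurrent writes and unbounded forking, so the depth bound does not carry over to the binary-forking model. The structure occupies $O(m+n\lg n)$ words for a graph with $m$ edges, as in~\cite{AABD}, and the sorting routine adds $O(n^{1+\varepsilon})$ words of scratch space. It would be interesting to reach logarithmic depth in linear space, or with binary forking.

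\appendix
\section{Additional Tree Operations}\label{app:trees}

We prove Lemma~\ref{lem:forest}. A tour has one element for each vertex and two for each tree edge, so a forest has at most $3n$ elements. Treap nodes have parent pointers and independent random priorities, with the highest priority at the root. All treaps have height $O(\lg n)$ w.h.p.~\cite{SA}.

Each node stores, for its subtree, the numbers of elements, vertices, ends and flagged edges, and the sum of the values of the ends. It also stores the first and last elements, and the first and last occupied vertices. The arrays of ends support batch insertion and removal in $O(1)$ amortized work per end and $O(\lg n)$ depth~\cite{AABD}.

\myparagraph{Exposing}
To \defn{expose} a set $W$ of $p$ elements is to collect them and all their ancestors. Each element climbs towards its root, claiming nodes by compare-and-swap and stopping at a node that is already claimed. A traversal from the roots then lists the claimed nodes in order. The depth is $O(\lg n)$ w.h.p., and the work is linear in $p$ plus the number of exposed nodes.

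Suppose the nearest element of $W$ to the right of a node is at distance $j$. The node is an ancestor of some element of $W$ on its right with probability $1/(j+1)$, and likewise on the left. Summing these harmonic series over the gaps between elements of $W$, and using concavity, shows that $O(\psi(p))$ nodes are exposed in expectation.

One upward pass over the exposed nodes updates their stored values. One downward pass gives each element of $W$ its root and its nearest occupied vertex on either side. This implements \textsc{Find} and all changes of flags and values.

\myparagraph{Rearranging}
Suppose sequences are to be split at $O(p)$ places and the segments concatenated in a prescribed way. Expose the first and last element of every segment. Each maximal unexposed subtree of these treaps then lies between two consecutive exposed nodes of one segment. Both nodes are its ancestors, so both have higher priority than all its elements.

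Put the exposed nodes in their new order by list ranking. Build their treap by computing all nearest larger values: the parent of a node is the lower of its two nearest larger neighbors. Between any two consecutive nodes of this treap there is exactly one empty child slot. Attach the corresponding unexposed subtree there, and recompute the stored values. The result is the treap of the new sequence, obtained in $O(\psi(p))$ expected work and $O(\lg n)$ depth w.h.p.

\myparagraph{Links and cuts}
Tseng et al.~\cite{TDB} show that a batch of $p$ links or cuts changes $O(p)$ successor pointers in the circular Euler tours. They compute the new pointers in $O(p)$ expected work and $O(\lg n)$ depth w.h.p., without reference to the search trees. We split the affected sequences at these places. List ranking arranges the $O(p)$ segments into the new circular tours, and we open each tour at the segment whose first element has the smallest identifier. We then rearrange the treaps. Only $O(p)$ elements change neighbors, and the new order does not depend on priorities.

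\myparagraph{Occupied lists}
Let $W$ contain the endpoints of the tour segments and the vertices that become or cease to be occupied. If a vertex changes neighbors in its occupied list, then it is in $W$, or it is the nearest occupied vertex to an element of $W$ in the old or the new tour. Exposing $W$ before and after the update finds these $O(p)$ vertices. A further exposure finds their new neighbors, and we rearrange the lists accordingly. This proves part~(a).

\myparagraph{Listing and selecting}
For part~(b), find the roots by exposure. List the ends by traversing the occupied lists. List the flagged edges by descending only into subtrees with a positive count; this visits the nodes that exposing those edges would visit, and their children. Part~(c) is a walk to the root followed by one descent guided by the counts of ends. \qed

\end{document}
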